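# Crystallization of Ginzburg–Landau vortices for boundary data of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Ginzburg–Landau energy in an arbitrary smooth bounded planar domain with Dirichlet data $g^n$, where $g$ has increasing phase. In the whole range $1\ll n\ll1/\varepsilon$ we compute the minimal energy up to $o(1)$ per vortex and identify the vortex pattern. All but a vanishing fraction of the vortices form a single row along the boundary, one in each period of $g^n$, at a distance from the boundary equal to $\frac{\log 3}{4\pi}$ times their spacing.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain of any topology, and let $\tau$ be the unit tangent to $\partial\Omega$ with $\Omega$ on its left. Fix $g\in C^\infty(\partial\Omega;\mathbb S^1)$ with
$$q:=\operatorname{Im}(\bar g\,\partial_\tau g)>0 .$$
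Set
$$e_\varepsilon(u)=\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2},\qquad E_\varepsilon(u;A)=\int_Ae_\varepsilon(u),\qquad m(\varepsilon,n)=\min_{u|_{\partial\Omega}=g^n}E_\varepsilon(u;\Omega).$$
The total degree is $N=\frac n{2\pi}\int_{\partial\Omega}q$. The model case is the unit disc $\mathbb D$ with data $e^{in\theta}$.

For fixed $n$ and simply connected $\Omega$, the vortices converge as $\varepsilon\to0$ to a minimizer of a renormalized energy $W_{\Omega,g^n}$, and
$$m(\varepsilon,n)=\pi N\log\tfrac1\varepsilon+N\gamma+\min W_{\Omega,g^n}+o(1)\tag{1}$$
(see [BBH, St, dPF]). The core constant $\gamma$ is the limit of $m(\varepsilon,1)-\pi\log\frac1\varepsilon$ in the model case. Bethuel, Brezis and Hélein asked which patterns the vortices form, in particular when the degree is large [BBH, Chap. XI].

### Previous results

- Sandier and Soret [SSo] let $\varepsilon\to0$ first and then let the degree diverge. They proved that the normalized vortex measure concentrates on $\partial\Omega$.
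- Han and Majumdar [HM, Theorem III.5] recently proved that, in the model case, the minimizers of the renormalized energy are regular polygons for every degree. Degrees 2 and 3 were treated in [ILR].
- Aftalion and Rodiac [AR] let the degree diverge with $\varepsilon$, in a round annulus with free phase on the inner circle. They found the leading-order energy for degrees of order $|\log\varepsilon|$. For larger degrees, up to $\varepsilon^{-1+s}$ with $s>0$, they proved that the vorticity concentrates on the outer circle.

To my knowledge, neither the energy to order $N$ nor the microscopic pattern was known in the joint limit, even in the disc. For general domains and data they were not known even for the renormalized energy.

### New results

Throughout, $\varepsilon=\varepsilon_n$ is any sequence with
$$n\to\infty,\qquad n\varepsilon\to0 .$$
The second condition says only that the vortex cores are small compared with the period of $g^n$. Put
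$$h=\tfrac12\log3,\qquad c_*=\gamma+\pi\log\tfrac{3\sqrt3}2,\qquad \Lambda=\log\tfrac1{n\varepsilon}.$$

**Theorem 1 (energy).** We have $m(\varepsilon,n)=\mathcal M_n+o(n)$, where
$$\mathcal M_n=\pi N\Lambda-\frac n2\int_{\partial\Omega}q\log q\,ds+c_*N .$$

For a point $a$ near $\partial\Omega$, let $\hat a$ be the nearest boundary point and let $\omega(a)=nq(\hat a)$.

**Theorem 2 (crystallization).** Let $u_n$ be minimizers. There are sets $Z_n$ of zeros of $u_n$, with $\#Z_n=N+o(N)$, such that the following hold, with errors uniform in $a\in Z_n$.

1. $\omega(a)\operatorname{dist}(a,\partial\Omega)=\frac12\log3+o(1)$.
2. $\omega(a)|a'-a|\ge2\pi-o(1)$ for all $a'\in Z_n\setminus\{a\}$. For all but $o(N)$ points $a$, there is $a'\in Z_n$ with $\omega(a)(a'-a)=2\pi\tau(\hat a)+o(1)$.
3. The other zeros of $u_n$ can be covered by $o(N)$ discs of radius $\varepsilon$.

**Corollary 3.** If $\Omega$ is simply connected, then
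$$\min W_{\Omega,g^n}=-\pi N\log n-\frac n2\int_{\partial\Omega}q\log q\,ds+\pi N\log\tfrac{3\sqrt3}2+o(n).$$
Configurations within $o(n)$ of the minimum satisfy assertions 1 and 2 of Theorem 2 after deleting $o(N)$ points.

We do not claim that the $o(N)$ exceptional vortices are absent.

### Method

The key idea comes from [AR]: vortices that approach the boundary are captured by extending the map to a larger domain before applying lower bounds. We use it twice.

In Section 5 we grow vortex balls for a map extended across $\partial\Omega$, but count only the energy inside $\Omega$. The extension has energy of order $n^2$, yet the error is only $O(n)$.

In Section 6 we extend a piece of the boundary layer to a half-cylinder, which is conformally a disc. This reduces the local problem to one of bounded degree, where a stability version of the Han–Majumdar theorem applies. This step is in the spirit of the screening method of [SS2].

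## 2. Standard tools

**(A) Fixed degree** ([AP]; see also [BBH, J, Sa]). In $\mathbb D$ with data $w^d$, the renormalized energy is
$$W_d(a)=-\pi\sum_{l\ne m}\log|a_l-a_m|-\pi\sum_{l,m}\log|1-a_l\bar a_m| .$$
Fix $d\geq1$. Suppose that $\delta_j\to0$, that $v_j=w^d$ on $\partial\mathbb D$, and that $E_{\delta_j}(v_j;\mathbb D)-\pi d\log(1/\delta_j)$ is bounded above. Then, along a subsequence, there are distinct $a_1,\dots,a_d\in\mathbb D$ with
$$\liminf\big(E_{\delta_j}(v_j;\mathbb D)-\pi d\log(1/\delta_j)\big)\ge W_d(a)+d\gamma .$$
Moreover, $v_j$ converges weakly in $H^1_{\rm loc}(\mathbb D\setminus\{a_l\})$ to an $\mathbb S^1$-valued map of degree one around each $a_l$.

If the $v_j$ are continuous, each $a_l$ is therefore a limit of zeros of $v_j$. Indeed, on almost every small circle around $a_l$, subsequences converge uniformly to a map of degree one.

**(B) A one-dimensional bound.** Let $\rho$ be Lipschitz, with values in $[0,1]$, on a connected curve of length at least $\delta$. With $s=\max(1-\rho)$,
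$$\int\rho'^2+\delta^{-2}(1-\rho^2)^2\ge \frac{s^2}{4\delta}.$$
This is clear if $1-\rho\ge s/2$ everywhere. Otherwise, bound the integrand below by $\delta^{-1}|((1-\rho)^2)'|$.

**(C) Entire solutions.** Let $-\Delta U=U(1-|U|^2)$ in $\mathbb R^2$, with $U(0)=0$. Then $\int(1-|U|^2)^2\ge2\pi$ [BMR]. If equality holds, then $U$ is a radial vortex of degree $\pm1$ [M]. In that case $0$ is its only zero and is nondegenerate.

**(D) A priori bounds.** Minimizers satisfy $|u_n|\le1$ and $|\nabla u_n|\le C/\varepsilon$. These follow from the maximum principle and from elliptic estimates after rescaling by $\varepsilon$. The rescaled boundary data are bounded in $C^3$ because $n\varepsilon\le1$.

**(E) Collar coordinates.** By the Riemann mapping theorem, each component of $\partial\Omega$ has a collar parametrized by a conformal map $f$ on $(\mathbb R/2\pi\mathbb Z)\times[0,y_0]$, smooth up to the boundary. The component corresponds to $y=0$. Write $p=|f'|$ and $g(f(x))=e^{i\varphi(x)}$, so that $\varphi'=pq>0$. In these coordinates the energy has the same form, with $\varepsilon$ replaced by $\varepsilon/p$.

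## 3. Stability of the polygon

Define
$$\mathcal E_d(a)=W_d(a)+\pi d\log d-\pi d\log\tfrac{3\sqrt3}2 .$$
Write $a_l=e^{i(x_l+iy_l)/d}$, with $x_l\in\mathbb R/2\pi d\mathbb Z$ and $y_l\in(0,\infty]$.

**Lemma 4.** We always have $\mathcal E_d(a)\ge-3\pi$. For each $\sigma\in(0,1)$ there is $\beta>0$ with the following property. If $d\ge1/\beta$ and $\mathcal E_d(a)\le\beta d$, then there is a set of at least $(1-\sigma)d$ indices on which $|y_l-h|\le\sigma$ and the $x_l$ are at mutual distance at least $2\pi-\sigma$.

*Proof.* We follow the determinant argument of [HM] and keep the remainders. We may assume that the $a_l$ are distinct. Let
$$\Delta=\prod_{l\ne m}|a_l-a_m|,\qquad R=\prod_{l,m}|1-a_l\bar a_m| .$$

The Cauchy matrix $\big((1-a_l\bar a_m)^{-1}\big)$ has determinant $\Delta/R$. It is the entrywise product of two positive semidefinite matrices: $\big(\sum_{k<d}(a_l\bar a_m)^k\big)$, which has determinant $\Delta$, and $\big((1-a_l^d\bar a_m^d)^{-1}\big)$. Oppenheim's inequality $\det(A\circ B)\ge\det A\prod B_{ll}$ [HJ, §7.8] gives
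$$R\le\prod_l(1-s_l/3),\qquad s_l:=3|a_l|^{2d}=e^{2(h-y_l)}.$$

Next, the Gram matrix
$$G_{lm}=\frac1d\sum_{k=0}^{d-1}(3^{1/d}a_l\bar a_m)^k$$
has determinant $d^{-d}3^{(d-1)/2}\Delta$. Put $\widehat G_{lm}=G_{lm}/\sqrt{G_{ll}G_{mm}}$. Since $e^{-W_d/\pi}=\Delta R$, we obtain
$$\frac{\mathcal E_d(a)}\pi\ge-\tfrac12\log3-\log\det\widehat G-\sum_l\log F_d(s_l),\qquad F_d(s)=\frac{3-s}{2d}\sum_{k=0}^{d-1}s^{k/d}.\tag{2}$$

On $[0,3]$ we have $|F_d-F|\le2/d$, where $F(s)=\frac{3-s}2\int_0^1s^t\,dt$. Both factors of $F$ are concave, and $\log F$ is strictly concave on $(0,3)$. Also $F(1)=1$ and $F'(1)=0$. So $s=1$ is the unique maximum point of $F$, and $-\log F_d\ge-2/d$. Hadamard's inequality gives $\det\widehat G\le1$, and the first claim follows.

Fix $\sigma'\in(0,\sigma]$. For large $d$, each index with $|y_l-h|>\sigma'$ contributes at least $c(\sigma')>0$ to (2). There are thus at most $C(\sigma')(\beta d+1)$ such indices. Delete them.

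Call a pair of remaining indices *close* if $x_l-x_m\equiv\theta$ with $|\theta|<2\pi-\sigma$. For such a pair,
$$\widehat G_{lm}=\int_0^1e^{it\theta}dt+O(\sigma'+1/d).$$
Hence $|\widehat G_{lm}|\ge c(\sigma)>0$ if $\sigma'$ is small and $d$ is large in terms of $\sigma$.

Take a maximal family of disjoint close pairs. Fischer's inequality gives $\det\widehat G\le\prod(1-|\widehat G_{lm}|^2)$, the product being over this family. By (2), the family has at most $C(\sigma)(\beta d+1)$ members. Delete these pairs too. No close pair remains, and for small $\beta$ at most $\sigma d$ indices have been deleted. ∎

## 4. The upper bound

As in [AR, §2], we place one vortex in each period of the boundary data. To obtain the sharp constant we use the following cell.

Let $S=[0,2\pi]\times[0,\infty)$, $t=3^{-1/2}$ and $w=e^{iz}$, and set
$$U(z)=\frac{(w+t)(1+tw)}{|(w+t)(1+tw)|}.$$
Then $U=e^{ix}$ on the bottom of $S$ and $U=1$ on its vertical sides. Also $U\to1$ exponentially as $y\to\infty$. Its only singularity is $z_*=\pi+ih$.

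In the variable $w$, this is the canonical harmonic map of $\mathbb D$ with a vortex at $-t$. We have $|dw/dz|=t$ at $z_*$, and $W_1(-t)=-\pi\log(1-t^2)$. Therefore, as $r\to0$,
$$\frac12\int_{S\setminus B_r(z_*)}|\nabla U|^2=\pi\log\frac1{rt(1-t^2)}+o(1)=\pi\log\frac1r+\pi\log\frac{3\sqrt3}2+o(1).$$

Fix $\sigma>0$. Cut off the phase of $U$ so that the map equals $1$ above a large height $Y_\sigma$. For a small $r<h/4$, modify the phase in $B_{2r}(z_*)$ so that the map is a constant multiple of $(z-z_*)/|z-z_*|$ in $B_r(z_*)$. The second change costs $O(r)$. Call the result $U_\sigma$.

Now replace $U_\sigma$ in $B_r(z_*)$ by a minimizer of $E_\delta$ with the same trace. For suitable $Y_\sigma$ and $r$, and all small $\delta$, this gives a map $V_\delta$ with
$$E_\delta(V_\delta;S)\le\pi\log(1/\delta)+c_*+\sigma .\tag{3}$$

We will also need the cruder map $V^0_\delta=\min(1,|z-z_*|/\delta)\,U_1$. With absolute constants, it satisfies
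$$|\nabla V_\delta^0|\le\frac C{|z-z_*|},\qquad \int_S\frac{(1-|V^0_\delta|^2)^2}{\delta^2}\le C,\qquad \frac12\int_S|\nabla V^0_\delta|^2\le\pi\log\frac1\delta+C.\tag{4}$$

In each collar choose $x_k$ with $n\varphi(x_k)=2\pi k$. This gives $N$ intervals in all. Over $[x_k,x_{k+1}]$ use the coordinate $\lambda_k(z-x_k)$, where $\lambda_k=2\pi/(x_{k+1}-x_k)$.

The boundary data become $e^{i(x+\chi_k(x))}$, where $\chi_k=O(1/n)$ in $C^1$ and $\chi_k$ vanishes at $0$ and $2\pi$. On $[0,2\pi]\times[0,Y_\sigma]$ the Ginzburg–Landau parameter becomes
$$\lambda_k\varepsilon/p=n\varepsilon\,q(f(x_k))\,(1+O_\sigma(1/n)).$$
Let $\delta_k$ be its minimum on this rectangle.

Use the map $V_{\delta_k}\exp\big(i\chi_k(x)(1-2y/h)_+\big)$ on the $k$th rectangle, and the constant $1$ elsewhere in $\Omega$. The phase correction costs $O(1/n)$ per rectangle. We sum (3), recognize a Riemann sum, and let $\sigma\to0$. This gives
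$$m(\varepsilon,n)\le\mathcal M_n+o(n).\tag{5}$$

Call a sequence of Lipschitz maps $u=u_n$ with trace $g^n$ **admissible** if, for some fixed $C_0$,
$$|u|\le1,\qquad|\nabla u|\le C_0/\varepsilon,\qquad E_\varepsilon(u;\Omega)\le\mathcal M_n+o(n).$$
Minimizers are admissible, by (D) and (5).

## 5. Vortex balls across the boundary

Let $u$ be admissible. Extend it to an exterior collar by $u(a)=g(\hat a)^n$. There, $|u|=1$ and $|\nabla u|\le Cn$.

Fix $\eta_0\in(0,1)$ so small that every closed disc of radius at most $\eta_0$ that meets $\overline\Omega$ lies in the extended domain and has connected intersection with $\overline\Omega$. In this section and in Section 7, constants $c,C$ depend only on $\Omega,g,C_0$.

**Lemma 5.** Fix $0<\eta\le\eta_0$. For large $n$ there are disjoint closed discs $B_i$ covering $\{|u|\le\frac12\}$, with radii $r_i$ and degrees $d_i$, such that $\sum r_i=\eta$, $\sum d_i=N$, and
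$$E_\varepsilon(u;B_i\cap\Omega)\ge\pi|d_i|(\Lambda-K)-Cnr_i,\qquad K:=C+\log(1/\eta).\tag{6}$$
Moreover, with $\mathcal U=\bigcup B_i$,
$$E_\varepsilon(u;\Omega\setminus\mathcal U)\le CKn,\qquad\sum|d_i|\le N+o(n).\tag{7}$$

*Proof.* Let
$$P=\varepsilon^{-2}\int_\Omega(1-|u|^2)^2\le Cn\Lambda .$$
By the gradient bound, a maximal $\varepsilon$-separated subset of $\{|u|\le\frac12\}$ has $k\le CP$ points. The closed discs of radius $\varepsilon$ around them cover that set.

Apply the growth and merging process of [J, Sa]; see [SS1, Chap. 4]. Intersecting discs are replaced by a disc that contains them and whose radius is the sum of their radii. Between mergers, all radii grow like $e^t$. Stop at the time $T$ when the total radius is $\eta$. Thus
$$T=\log\frac\eta{k\varepsilon}=\Lambda+\log\eta-\log\frac kn\longrightarrow\infty .$$

A disc $B$ present at time $t$, with radius $r$ and degree $d$, satisfies
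$$r\ge\varepsilon,\qquad |d|\le Ce^{-t}r/\varepsilon.\tag{8}$$
At $t=0$ this follows from the gradient bound. Growth and merging preserve it.

Let $e'=\frac12|\nabla u|^2+\frac1{8\varepsilon^2}(1-|u|^2)^2$ and $\mu=\min_{\partial B}|u|$. The part of $\partial B$ outside $\Omega$ contributes at most $Cnr$ to the winding number, and $|u|=1$ there. Cauchy–Schwarz for the phase and (B) for the modulus give
$$r\int_{\partial B\cap\Omega}e'\ge\pi\mu^2(|d|-Cnr)_+^2+c\,\frac r\varepsilon(1-\mu)^2 .$$
For an integer $d$ and $s\ge0$ we have $(|d|-s)_+^2\ge|d|-2s$. For $d\ne0$ this follows from $x_+^2\ge2x-1$. Using (8), we deduce
$$r\int_{\partial B\cap\Omega}e'\ge|d|\big(\pi\mu^2+ce^t(1-\mu)^2\big)-Cnr\ge\pi|d|(1-Ce^{-t})_+-Cnr .$$

The discs at time $t$ that lie in a final disc $B_i$ have total radius $e^{t-T}r_i$ and total degree $d_i$. Sum over these discs and integrate with $dt=dr/r$. This gives
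$$\int_{B_i\cap\Omega}e'\ge\pi|d_i|(T-C)-Cnr_i.\tag{9}$$

First take $\eta=\eta_0$. Summing (9) and adding the unused half of the potential, we find
$$\frac P8+\pi N\Big(\Lambda-\log\frac kn\Big)-Cn\le E_\varepsilon(u;\Omega)\le\pi N\Lambda+Cn .$$
Thus $k/n\le C+C\log_+(k/n)$, and so $k\le Cn$.

Since $k$ does not depend on $\eta$, (9) now gives (6) for every $\eta$. Summing (6) and using $\sum|d_i|\ge N$ gives both estimates in (7). ∎

## 6. Extending a box to a half-cylinder

The *line energy* of $v$ on a segment is the integral over the segment of $\frac12|v'|^2+\frac1{4\delta^2}(1-|v|^2)^2$, where $v'$ is the tangential derivative. In this section $C$ denotes absolute constants, and $C_1$ is a sufficiently large absolute constant.

**Lemma 6.** Fix $M\ge1$, $\kappa\in(0,1]$ and $L\in2\pi\mathbb N$ with $L\ge C_1M$. Let $Q_j=[0,L]\times[0,H_j]$ with $C_1\le H_j\le\kappa^2L$, and let $\delta_j\to0$. Let $v_j$ be Lipschitz on $Q_j$, with $|v_j|\le1$. Assume that:

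- $v_j(x,0)=e^{i(x+\chi_j(x))}$, where $\chi_j(0)=\chi_j(L)=0$ and $\chi_j\to0$ in $C^1$;
- the line energy is at most $M$ on each vertical side and at most $\kappa^2$ on the top.

Then the following hold.

**(a)** For large $j$, $v_j$ has a degree $D_j$ on $\partial Q_j$, and $|2\pi D_j-L|\le\kappa L$. The excess
$$X_j=E_{\delta_j}(v_j;Q_j)-\pi D_j\log\frac1{\delta_j}-\frac{c_*L}{2\pi}$$
satisfies $\liminf X_j\ge-CM\kappa L$.

**(b)** For each $\sigma\in(0,\frac12)$ there is $\alpha>0$, depending only on $\sigma$, with the following property. If $M\kappa\le\alpha$ and $X_j\le\alpha L$, then for large $j$ the map $v_j$ has at least $(1-\sigma)L/2\pi$ zeros $x_l+iy_l$ satisfying
$$\pi\le x_l\le L-\pi,\qquad|y_l-h|\le\sigma,\qquad|x_l-x_m|\ge2\pi-\sigma\quad(l\ne m).$$

*Proof.* We drop the index $j$ when possible.

*Step 1: the bottom.* Let $b=\|\chi\|_{C^1}$. If $b>0$, extend $v$ to $-b\le y\le0$ by $\exp\big(i(x+(1+y/b)\chi(x))\big)$. This costs $O(Lb)=o(1)$, and the extension equals $1$ on the added vertical segments. After a vertical translation by $b$, we may assume that $v(x,0)=e^{ix}$ and $H\le2\kappa^2L$.

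*Step 2: the other three sides.* By (B), on these sides
$$(1-|v|)^2\le CM\delta.\tag{10}$$
For large $j$ we can therefore write $v=\rho e^{i\psi}$ there, with $\rho\ge\frac12$ and $\psi$ continuous. By Cauchy–Schwarz,
$$\operatorname{osc}\psi\le C(\sqrt{MH}+\kappa\sqrt L)\le A:=C\kappa\sqrt{ML}.$$
For $C_1$ large we have $1\le A\le\kappa L/2$.

Denote the traces on the left and right sides by $\rho_-,\psi_-$ and $\rho_+,\psi_+$. Then
$$2\pi D=L+\psi_-(0)-\psi_+(0),$$
so $|2\pi D-L|\le\kappa L/2$.

*Step 3: joining the vertical sides.* Choose $\ell\in2\pi\mathbb N\cap[\kappa L,2\kappa L]$ and define $d$ by $2\pi d=L+\ell$. The integer $d$ does not depend on $j$.

On $T=[L,L+\ell]\times[0,H]$, interpolate linearly in $x$ from $(\rho_+,\psi_+)$ to $(\rho_-,\psi_-)$. Call the resulting map $\Phi$. Then
$$|\nabla\Phi|\le\Gamma(y):=\frac{2A}\ell+\sum_\pm\big(|\rho_\pm'|+|\psi_\pm'|\big),\qquad\int_0^H\Gamma^2\le CM .$$
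Also $(1-|\Phi|^2)^2\le\sum_\pm(1-\rho_\pm^2)^2$. Hence $E_\delta(\Phi;T)\le CM\ell$.

On the bottom of $T$ we have
$$e^{ix}/\Phi(x,0)=e^{i\lambda(x-L)},\qquad\lambda=\frac{2\pi(d-D)}\ell\in[\tfrac12,\tfrac32].$$
Extend $V^0_\delta$ periodically in $x$ and put $V(z)=V^0_\delta(\lambda(z-L))$. On $T$ this map consists of exactly $d-D$ cells. It equals $1$ on the vertical sides of $T$, and on the top if $C_1\ge2Y_1$.

Define $v=\Phi V$ on $T$. Since $|\Phi|,|V|\le1$,
$$|\nabla v|\le|\nabla\Phi|+|\nabla V|,\qquad1-|v|^2\le(1-|\Phi|^2)+(1-|V|^2).$$
By (4), on each cell the cross term satisfies
$$\int|\nabla\Phi||\nabla V|\le C\int_0^{2Y_1}\Gamma(y)\Big(1+\big|\log|y-h/\lambda|\big|\Big)dy\le C\sqrt M .$$
Using the other two bounds in (4), we obtain
$$E_\delta(v;T)\le\pi(d-D)\log(1/\delta)+CM\ell .$$
The map $v$ is now defined on $(\mathbb R/2\pi d\mathbb Z)\times[0,H]$ and equals $e^{ix}$ at $y=0$.

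*Step 4: the top.* On the circle $y=H$ we have $v=\rho e^{i\psi}$ with $\psi$ periodic, and
$$\int\psi'^2\le C\kappa^2+A^2/\ell\le CM\kappa .$$
In the layer $H<y<H+\delta$, keep $\psi$ fixed and interpolate $\rho$ linearly to $1$. The cost is at most
$$C\delta\int(\rho'^2+\psi'^2)+\frac C\delta\int(1-\rho)^2\le o(1)+CM\ell .$$
Here we used the line energy bound over $[0,L]$, and (10) over $[L,L+\ell]$.

In a further layer of height $L$, interpolate $\psi$ linearly to its mean. By Wirtinger's inequality this costs at most $CL\int\psi'^2\le CM\kappa L$. Above this layer let $v$ be constant.

Adding these costs, the energy on the whole half-cylinder satisfies, for large $j$,
$$E_\delta(v)\le\pi d\log(1/\delta)+c_*d+X+CM\kappa L.\tag{11}$$

*Step 5: passing to the disc.* Put $w=e^{iz/d}$ and $\tilde v(w)=v(z)$. This map is Lipschitz on $\mathbb D$ and equals $w^d$ on $\partial\mathbb D$. The Dirichlet integral is conformally invariant, and $|dz/dw|\ge d$. So $E_{\delta/d}(\tilde v;\mathbb D)\le E_\delta(v)$.

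Consider any subsequence on which $X_j$ is bounded above. By (A) and (11), along a further subsequence there is a configuration $a\in\mathbb D^d$ with
$$\mathcal E_d(a)\le\liminf X_j+CM\kappa L .$$
Since $\mathcal E_d\ge-3\pi$ and $M\kappa L\ge1$, this proves (a).

Under the hypotheses of (b), we have $\mathcal E_d(a)\le C\alpha d$ and $2\pi d\ge\kappa^{-2}\ge\alpha^{-2}$. For small $\alpha$, Lemma 4 applies with $\sigma/2$ in place of $\sigma$.

From the points it provides, discard those with $x_l\notin[2\pi,L-2\pi]$. Because the points are separated, at most $C\kappa L\le C\alpha L$ are discarded. Each remaining point is a limit of zeros of the original maps $v_j$, by (A). Thus (b) holds along a subsequence of every subsequence, and hence for all large $j$. ∎

## 7. Proofs of the main results

**Proposition 7.** Every admissible sequence satisfies $E_\varepsilon(u_n;\Omega)\ge\mathcal M_n-o(n)$. It also has sets of zeros $Z_n$, with $\#Z_n=N+o(N)$, for which assertions 1 and 2 of Theorem 2 hold.

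*Proof.* Fix a small $\eta$, take the discs of Lemma 5, and set
$$M=K/\eta,\qquad\kappa=\eta/M\le\eta .$$

*Step 1: cutting the boundary layer.* In each collar use the coordinates $\xi=n\varphi(x)$ and $\zeta=ny$. The boundary has total $\xi$-length $2\pi N$. The part of $B_i$ in a collar has diameter at most $Cnr_i$ in these coordinates.

Put $\tilde e=C_2n^{-2}e_\varepsilon(u)\mathbf 1_{\Omega\setminus\mathcal U}$, where $C_2=C_2(\Omega,g)$ is large. By (7), $\iint\tilde e\,d\xi\,d\zeta\le CKn$.

To choose the horizontal cut, define
$$b(\zeta)=\int\tilde e(\xi,\zeta)\,d\xi+\#\{i:B_i\text{ meets the line at height }\zeta\},$$
summed over the collars. Then $\int b\le CKn$.

Choose $H_0$ large in terms of $\eta$. Then choose $H_1$ so that $\eta\kappa^4\log(H_1/H_0)>CK$. Both are independent of $n$. For a set of $H\in[H_0,H_1]$ of positive measure,
$$b(H)\le\eta\kappa^4n/H .$$
Fix a generic such $H$. With $C_3=2\max\varphi'$, choose $L\in2\pi\mathbb N$ such that $C_3H\le\kappa^2L\le2C_3H$. As $n$ varies, $L$ takes finitely many values.

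To choose the vertical cuts, define
$$b_1(\xi)=\frac1M\int\tilde e(\xi,\zeta)\,d\zeta+\#\{i:B_i\text{ meets the vertical line at }\xi\}.$$
Then $\int b_1\le C\eta n$. By averaging over $\xi_0\in[0,L)$, we find generic lines $\xi_k=\xi_0+kL$ in each collar with $\sum_kb_1(\xi_k)\le C\eta n/L$. They cut the layer $\{\zeta\le H\}$ into boxes of width $L$, leaving a remainder of width at most $2L$ in each collar.

Call a box *good* if:

- its top and its vertical sides avoid $\mathcal U$;
- $\int\tilde e\le M$ on each vertical side, and $\int\tilde e\le\kappa^2$ on the top.

The number of other boxes is at most $2\sum_k b_1(\xi_k)+C\kappa^{-2}b(H)\le C\eta n/L$. For this count, note that a disc meeting the top of a box whose vertical sides avoid $\mathcal U$ meets no other such top, as we may require the full vertical lines to avoid $\mathcal U$ by discarding those with $b_1(\xi_k)\ge1$. (Here $\eta_0$ is taken small compared with the collar width.) For large $n$, therefore,
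$$L\cdot\#\{\text{good boxes}\}\ge2\pi N-C\eta n.\tag{12}$$

*Step 2: the good boxes.* In the conformal coordinates (E), a good box is $Q=[x_k,x_{k+1}]\times[0,H/n]$. Set
$$\lambda=\frac L{x_{k+1}-x_k}=n\varphi'(x_k)(1+o(1)),\qquad v(z)=e^{-i\xi_k}u\big(f(x_k+z/\lambda)\big).$$
Let $q_Q=q(f(x_k))$ and
$$\delta_Q=\max_Q\frac{\lambda\varepsilon}p=n\varepsilon q_Q(1+o(1)).$$
Then $E_\varepsilon(u;f(Q))\ge E_{\delta_Q}(v)$.

The rescaled box has width $L$ and height $(\varphi'(x_k)+o(1))H$. Its bottom trace is $e^{i(x+\chi)}$, with $\chi(0)=\chi(L)=0$ and $\chi=o(1)$ in $C^1$. For $C_2$ and $H_0$ large, all the hypotheses of Lemma 6 hold.

That lemma applies to every sequence of good boxes with a fixed value of $L$, so its conclusions hold uniformly over the good boxes. Since $M\kappa=\eta$, for large $n$ their degrees and excesses satisfy
$$|2\pi D_Q-L|\le\eta L,\qquad X_Q\ge-C\eta L.\tag{13}$$

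*Step 3: summation.* Each set $B_i\cap\overline\Omega$ is connected. So it either lies in a good box or misses all good boxes. Let $I$ be the set of indices of the second kind. By additivity of the degree, $D_Q$ is the sum of the $d_i$ belonging to $Q$. From (7), (12) and (13) we get
$$N-\sum_QD_Q\le\sum_{i\in I}|d_i|\le N+o(n)-\sum_QD_Q\le C\eta n .$$

Add the energies of the good boxes and the bounds (6) for $i\in I$:
$$E_\varepsilon(u;\Omega)\ge\sum_Q\Big(\pi D_Q\log\frac1{\delta_Q}+\frac{c_*L}{2\pi}+X_Q\Big)+\pi\Lambda\Big(N-\sum_QD_Q\Big)-CK\eta n .$$
Since $\log(1/\delta_Q)=\Lambda-\log q_Q+o(1)$, the terms containing $\Lambda$ add up to exactly $\pi N\Lambda$. This is why no relation between $n$ and $\Lambda$ is needed.

For the remaining terms we use (12), (13) and $d\xi=nq\,ds$. For large $n$ we obtain
$$E_\varepsilon(u;\Omega)\ge\mathcal M_n+\sum_QX_Q-CK\eta n.\tag{14}$$
By (13), $\sum X_Q\ge-C\eta n$. Since $K\eta\to0$ as $\eta\to0$, the lower bound follows.

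*Step 4: the zeros.* Fix $\sigma\in(0,\frac12)$ and take $\alpha$ from Lemma 6(b). By admissibility, (13) and (14), we have $\sum_Q(X_Q)_+\le CK\eta n$. The good boxes with $X_Q>\alpha L$ thus have total width at most $CK\eta n/\alpha$.

Choose $\eta\le\alpha$ so small that $K\eta/\alpha\le\sigma$, and apply Lemma 6(b) in the other good boxes. The rescaled coordinates of a point $a$ in such a box satisfy
$$x=\xi(a)-\xi_k+o(1),\qquad y=\omega(a)\operatorname{dist}(a,\partial\Omega)+o(1).$$
For large $n$ we obtain at least $(1-C\sigma)N$ zeros with
$$|\omega(a)\operatorname{dist}(a,\partial\Omega)-h|\le2\sigma .$$
Within each collar, their $\xi$-coordinates are at mutual distance at least $2\pi-2\sigma$. For zeros in different boxes this follows from $\pi\le x_l\le L-\pi$.

Now let $\sigma\to0$ slowly with $n$. This produces sets $Z_n$ with $\#Z_n\ge N-o(N)$ that satisfy assertion 1, and in which every cyclic $\xi$-gap is at least $2\pi-o(1)$. The gaps sum to $2\pi N$. Hence $\#Z_n=N+o(N)$, and all but $o(N)$ of the gaps equal $2\pi+o(1)$. In Euclidean coordinates, this is assertion 2. ∎

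**Proof of Theorem 1.** Combine (5) with Proposition 7 applied to minimizers. ∎

**Proof of Theorem 2.** Only assertion 3 remains. Deleting $o(N)$ points from $Z_n$ does not affect assertions 1 and 2.

Let $P=\varepsilon^{-2}\int_\Omega(1-|u_n|^2)^2$. For fixed $t>1$,
$$m(t\varepsilon,n)\le E_{t\varepsilon}(u_n;\Omega)=m(\varepsilon,n)-\tfrac14(1-t^{-2})P .$$
By Theorem 1, $(1-t^{-2})P\le4\pi N\log t+o(N)$. Letting $t\downarrow1$ gives
$$P\le2\pi N+o(N).\tag{15}$$

Put $R=(n\varepsilon)^{-1/2}$. Then $R\to\infty$ and $R\varepsilon=o(1/n)$. So the discs $B(a,4R\varepsilon)$, $a\in Z_n$, are disjoint and lie in $\Omega$. Let $P(a,r)$ be the contribution of $B(a,r\varepsilon)$ to $P$.

For any choice of $a\in Z_n$, the maps $u_n(a+\varepsilon\,\cdot)$ subconverge in $C^1_{\rm loc}$ to an entire solution vanishing at $0$. By (C) and Fatou's lemma, $P(a,R)\ge2\pi-o(1)$ uniformly in $a$. In view of (15), after deleting $o(N)$ points we also have $P(a,4R)\to2\pi$ uniformly. By (C), every such limit is then a radial vortex.

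It follows that, for large $n$, $a$ is the only zero in $B(a,2R\varepsilon)$. A second zero $a'$ with $|a'-a|/\varepsilon$ bounded would contradict the $C^1_{\rm loc}$ convergence. If $|a'-a|/\varepsilon\to\infty$, then by (D) it would add a fixed positive amount to $P(a,4R)$.

Finally, the part of $P$ outside $\bigcup_{a\in Z_n}B(a,R\varepsilon)$ is $o(N)$. By (D), each point of an $\varepsilon$-separated set of remaining zeros contributes a fixed positive amount to this part. A maximal such set therefore has $o(N)$ points, which proves assertion 3. ∎

**Proof of Corollary 3.** For each $n$ choose $\varepsilon_n\le n^{-2}$ so small that the error in (1) is at most $1$. Theorem 1 then gives the expansion.

Given configurations $a$ within $o(n)$ of the minimum, use the test maps of [BBH, Chap. VIII]. These are $\mathbb S^1$-valued and independent of $\varepsilon$ outside small discs $B(a_l,r)$, and are minimizing cores inside them. Choose first $r\le n^{-2}$ and then $\varepsilon_n$ small enough. The energy is then at most
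$$\pi N\log(1/\varepsilon_n)+N\gamma+W_{\Omega,g^n}(a)+1,$$
and the gradient is at most $C_0/\varepsilon_n$. So these maps are admissible. Their zeros lie within $n^{-2}$ of the points $a_l$, and Proposition 7 completes the proof. ∎

## References

[AP] R. Alicandro, M. Ponsiglione, *Ginzburg–Landau functionals and renormalized energy: a revised Γ-convergence approach*, J. Funct. Anal. 266 (2014), 4890–4907.

[AR] A. Aftalion, R. Rodiac, *Ginzburg–Landau minimizers with high topological degrees in an annulus*, arXiv:2511.08744.

[BBH] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.

[BMR] H. Brezis, F. Merle, T. Rivière, *Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$*, Arch. Rational Mech. Anal. 126 (1994).

[dPF] M. del Pino, P. Felmer, *On the basic concentration estimate for the Ginzburg–Landau equation*, Differential Integral Equations 11 (1998).

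[HJ] R. Horn, C. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press.

[HM] Y. Han, A. Majumdar, *Using the renormalized energy from Ginzburg–Landau theory to compute solution landscapes in the reduced Landau–de Gennes theory*, arXiv:2610.16083.

[ILR] L. Ignat, C. Lefter, V. Rădulescu, *Minimization of the renormalized energy in the unit ball of $\mathbb R^2$*, Nieuw Arch. Wiskd. (5) 1 (2000).

[J] R. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).

[M] P. Mironescu, *Les minimiseurs locaux pour l'équation de Ginzburg–Landau sont à symétrie radiale*, C. R. Acad. Sci. Paris 323 (1996).

[Sa] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).

[SS1] E. Sandier, S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model*, Birkhäuser, 2007.

[SS2] E. Sandier, S. Serfaty, *From the Ginzburg–Landau model to vortex lattice problems*, Comm. Math. Phys. 313 (2012).

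[SSo] E. Sandier, M. Soret, *$S^1$-valued harmonic maps with high topological degree: asymptotic behavior of the singular set*, Potential Anal. 13 (2000).

[St] M. Struwe, *On the asymptotic behavior of minimizers of the Ginzburg–Landau model in 2 dimensions*, Differential Integral Equations 7 (1994).
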